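# The cubic Szegő equation below $H^{1/2}$: complete cascade and continuous spectrum of Hankel operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the large time behavior of the cubic Szegő equation on the circle in the phase space $L^2_+$. It is governed by a spectral measure of a possibly unbounded Hankel operator. The whole mass leaves every finite set of Fourier modes, in time average, if and only if this measure has no atom. This happens for a dense $G_\delta$ set of data in $H^s_+$ for every $s<\frac12$, whereas all solutions in $H^{1/2}_+$ are almost periodic. For arbitrary data, the part of the solution which remains at bounded frequencies has discrete spectrum in time. We also determine all the possible spectral measures, show that they carry every continuous conservation law, and prove that a generic orbit is dense in its level set.

## 1. Introduction

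For a Hamiltonian partial differential equation on a compact manifold, transfer to small scales is usually detected by the growth of a high Sobolev norm. This is a weak test, since a vanishing fraction of the mass is enough to make such a norm large. A stronger scenario is that the conserved $L^2$ mass itself leaves all the low modes. It cannot occur when a conservation law controls a positive Sobolev norm. In particular it does not occur for the unbounded trajectories recently constructed by Chen for the half-wave equation [C1] and for the Schrödinger equation on $\mathbb T^2$ [C2]. To look for it, one needs a global flow in a phase space where no such control is available.

The cubic Szegő equation
$$i\partial_tu=\Pi(|u|^2u)\tag{1.1}$$
provides such a flow. Here $\Pi$ is the orthogonal projector from $L^2(\mathbb S^1)$ onto the space $L^2_+$ of functions with nonnegative Fourier modes. Gérard and Grellier introduced (1.1) in [GG1] and solved it explicitly in [GG2]. In the monograph [GG3] they constructed a nonlinear Fourier transform on $H^{1/2}_+=H^{1/2}\cap L^2_+$. They deduced that every solution is almost periodic in $H^{1/2}_+$, although generic smooth solutions are unbounded in $H^s$ for every $s>\frac12$.

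The flow was extended to $BMO$ by Gérard and Koch [GK], and to $L^2_+$ by Gérard and Pushnitski [GP2], who also proved that it does not extend continuously to negative Sobolev spaces. Much less is known about the large time behavior of these solutions. Gérard, Pushnitski and Treil [GPT] studied the spectral transform of bounded Hankel operators with simple spectrum, and deduced that some $BMO$ solutions are not almost periodic. On the real line, a resolution into solitons and breathers was obtained in [GG4] for $H^{1/2}$ data with simple spectrum.

The purpose of this paper is to describe the dynamics on the whole of $L^2_+$. We denote the flow by $Z(t)$, and we write $u(t)=Z(t)u_0$ and
$$m_N(t):=\sum_{n<N}|\hat u(t,n)|^2 .$$
We say that the solution has a *complete cascade* if
$$\forall N,\qquad \frac1T\int_0^Tm_N(t)\,dt\longrightarrow0\quad\text{as }T\to\infty .$$

**Theorem 1.** *Let $X$ be a Banach space with continuous inclusions $H^{1/2}_+\subset X\subset L^2_+$, the first one being compact with dense range. For instance, $X=H^s_+$ with $0\le s<\frac12$.*

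1. *For a dense $G_\delta$ set of data $u_0\in X$, the solution has a complete cascade, and $Z(t_j)u_0\to u_0$ in $L^2$ along some sequence $t_j\to+\infty$.*
2. *Given $N$ and $\varepsilon>0$, there is a dense open set of data in $X$ for each of which there exists $T>0$ with*
$$\sup_{a\in\mathbb R}\ \frac1T\int_a^{a+T}m_N(t)\,dt\le\varepsilon .$$
3. *For a dense set of data in $L^2_+$, the solution converges weakly to $0$ as $t\to\pm\infty$. The function $u_0(z)=\sum_{n\ge0}z^n/(n+1)$ is such a datum.*

**Remark 1.**

- The threshold is sharp, by the almost periodicity theorem of [GG3]. One may take for $X$ any space with norm $(\sum w_n|\hat u(n)|^2)^{1/2}$, where $1\le w_n=o(n)$.
- A complete cascade means that $u(t)\rightharpoonup0$ along a set of times of density one. If $u_0\ne0$, then $\|u(t)\|_{H^\sigma}\to\infty$ along this set for every $\sigma>0$.
- The open set in the second statement contains a dense set of polynomials, so this statement also concerns smooth solutions.
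- We obtain no growth rate. We also prove nothing about the half-wave equation, for which the genericity of unbounded orbits on the circle seems to remain open.

We now introduce the object which governs the dynamics. For $u\in L^2_+$, let $H_u(h)=\Pi(u\bar h)$ be the Hankel operator with symbol $u$, and let $K_u=H_{S^*u}$, where $S$ is the multiplication by $z$. These operators are antilinear and in general unbounded. Their squares are selfadjoint. We denote by $\mu_u$ and $\tilde\mu_u$ the spectral measures of the vector $u$ for $H_u^2$ and $K_u^2$ respectively. Both are conserved by the flow and have total mass $\|u\|^2$. For $u\in H^{1/2}_+$ they are purely atomic.

**Theorem 2.** *Let $u_0\in L^2_+$, and let $\Gamma$ be the additive group generated by the atoms of $\mu_{u_0}$ and $\tilde\mu_{u_0}$.*

1. *The solution has a complete cascade if and only if $\mu_{u_0}$ has no atom.*
2. *If $\mu_{u_0}$ is absolutely continuous, then $u(t)\rightharpoonup0$ as $t\to\pm\infty$.*
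3. *Every Fourier mode has discrete spectrum in time. More precisely, if $T_j\to\infty$ and the limit*
$$\gamma_n(\tau)=\lim_{j\to\infty}\frac1{T_j}\int_0^{T_j}\hat u(t+\tau,n)\,\overline{\hat u(t,n)}\,dt$$
*exists for every $\tau$, then $\gamma_n(\tau)=\sum_{\omega\in\Gamma}a_\omega e^{i\omega\tau}$ with $a_\omega\ge0$.*
4. *If $\mu_{u_0}$ and $\tilde\mu_{u_0}$ have no singular continuous part, then $u(t)-v(t)\rightharpoonup0$ as $t\to+\infty$, where $v:\mathbb R\to L^2_+$ is a bounded function whose Fourier coefficients are almost periodic with frequencies in $\Gamma$.*

The equation without projector, $i\partial_tu=|u|^2u$, offers a useful comparison. By Wiener's theorem, its solution $e^{-it|u_0|^2}u_0$ has a complete cascade exactly when the image of the measure $|u_0|^2dx$ under the function $|u_0|^2$ has no atom. The first statement says that the projector replaces this image measure by $\mu_{u_0}$.

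Our last result identifies $\mu_u$ as the action variable on $L^2_+$. Let $\mathcal M$ be the set of finite positive measures $\mu$ on $(0,\infty)$ such that $\int d\mu(\lambda)/\lambda\le1$, with the topology of convergence against bounded continuous functions.

**Theorem 3.**

1. *The map $u\mapsto\mu_u$ is continuous from $L^2_+$ onto $\mathcal M$, and it has a continuous right inverse.*
2. *Every continuous function on $L^2_+$ which is invariant under the flow is a continuous function of $\mu_u$.*
3. *For a dense $G_\delta$ set of data $u_0\in L^2_+$, the closure of the forward orbit in $L^2_+$ is the whole level set $\{v\in L^2_+:\mu_v=\mu_{u_0}\}$.*

Let us indicate where the arguments come from. Theorem 2 is a nonlinear counterpart of the theorem of Ruelle, Amrein, Georgescu and Enss (RAGE, see [RS]). In the explicit formula, the $n$-th Fourier mode involves $n$ factors $e^{-itK_u^2}e^{itH_u^2}$, so the linear theorem does not apply directly. The key observation is that the time derivative of this product is controlled by the lower Fourier modes of the solution. This allows an induction on $n$.

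Theorem 1 combines this with the collapse of singular values used in [GG3], and with a category argument in the spirit of Simon [Si]. For the inverse problem we follow the dynamical method of Megretskii, Peller and Treil [MPT], in the form given in [GP1] and [GPT]. Those two papers contain the bounded case of Proposition 3 below, or close variants of it.

In Section 2 we recall the explicit formula and the finite rank spectral transform. Section 3 contains the proof of Theorem 2. In Section 4 we construct symbols with a prescribed spectral measure. Theorem 1 is proved in Section 5, and Theorem 3 in Section 6.

## 2. Hankel operators and the explicit formula

In this section we state the two results on which we rely, and we derive some consequences of them. The inner product $(\cdot|\cdot)$ of $L^2_+$ is linear in its first argument.

### 2.1. The flow on $L^2_+$

For $u\in L^2_+$, the operator $H_u$ is defined on its maximal domain by
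$$\widehat{H_uh}(n)=\sum_{p\ge0}\hat u(n+p)\overline{\hat h(p)} .$$

**Theorem A** (Gérard–Pushnitski [GP2]). *For every $u\in L^2_+$, the operators $A:=H_u^2$ and $B:=K_u^2$ are selfadjoint and nonnegative, and*
$$B=A-(\,\cdot\,|u)u .\tag{2.1}$$
*They depend continuously on $u\in L^2_+$ in the strong resolvent sense. The flow of (1.1) extends to a continuous norm preserving flow on $L^2_+$, given by*
$$\widehat{Z(t)u}(n)=\big((e^{-itA}e^{itB}S^*)^ne^{-itA}u\,\big|\,1\big).\tag{2.2}$$

It follows that $\mu_u$ and $\tilde\mu_u$ depend continuously on $u$. They are conserved for smooth data by [GG3], hence for all data.

We denote by $\nu_u$ the spectral measure of the vector $1$ for $A$. We write $\langle1\rangle$ and $\langle u\rangle$ for the closed cyclic subspaces generated by $1$ and by $u$ under $A$. By (2.1), $\langle u\rangle$ is also the cyclic subspace generated by $u$ under $B$, and $A=B$ on its orthogonal complement.

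**Lemma 1.** *Let $u\in L^2_+$.*

1. *We have $d\mu_u=\lambda\,d\nu_u$. In particular $\mu_u\in\mathcal M$.*
2. *For every $\zeta\notin[0,\infty)$ there exists $k_\zeta\in L^2_+$ such that*
$$(B-\zeta)^{-1}S^*-S^*(A-\zeta)^{-1}=\big(\,\cdot\,\big|(A-\bar\zeta)^{-1}1\big)\,k_\zeta .\tag{2.3}$$
3. *For every $\tau\in\mathbb R$, the operator $e^{i\tau B}S^*e^{-i\tau A}-S^*$ is compact and vanishes on $\langle1\rangle^\perp$.*

*Proof.* Assume first that $u$ is rational, so that $A$ and $B$ have finite rank. The first statement follows from $u=H_u(1)$. Since $K_u=S^*H_u=H_uS$ and $SS^*=I-(\cdot|1)1$, we have
$$S^*A-BS^*=(\,\cdot\,|1)\,K_u(u).$$
This gives (2.3). If $Ax=\lambda x$ and $By=\lambda'y$, it also gives
$$(\lambda-\lambda')(S^*x|y)=(x|1)(K_u(u)|y).$$
Summing over orthonormal bases of eigenvectors, we obtain
$$\|e^{i\tau B}S^*-S^*e^{i\tau A}\|_{HS}^2\le\iint_{\lambda\ne\lambda'}\left|\frac{e^{i\tau\lambda'}-e^{i\tau\lambda}}{\lambda'-\lambda}\right|^2\lambda'\,d\nu_u(\lambda)\,d\tilde\mu_u(\lambda').$$
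Distinguishing the cases $\lambda'\le2\lambda+1$ and $\lambda'>2\lambda+1$, we see that the integrand is at most $C_\tau(1+\lambda)$. The integral is therefore at most $C_\tau(1+\|u\|^2)\|u\|^2$.

For general $u$, we approximate by rational functions and use strong resolvent convergence. The first statement and the Hilbert–Schmidt bound pass to the limit. So does (2.3): since $(A-\bar\zeta)^{-1}1\ne0$, the corresponding vectors $k_\zeta$ converge. Finally, (2.3) shows that on $\langle1\rangle^\perp$ the operator $S^*$ intertwines the resolvents of $A$ and $B$, hence the unitary groups. $\square$

### 2.2. Simple rational symbols

We only need the following part of the nonlinear Fourier transform.

**Theorem B** (Gérard–Grellier [GG3]). *Let $s_1>\dots>s_{2q}>0$ and $\Psi_1,\dots,\Psi_{2q}\in\mathbb S^1$. There is a unique rational $u\in L^2_+$ with the following properties. The operators $H_u^2$ and $K_u^2$ have rank $q$, with positive eigenvalues $s_{2j-1}^2$ and $s_{2j}^2$ respectively. The projections $u_j$ and $u'_j$ of $u$ on the corresponding eigenspaces are not zero, and*
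$$s_{2j-1}u_j=\Psi_{2j-1}H_u(u_j),\qquad K_u(u_j')=s_{2j}\Psi_{2j}u_j' .\tag{2.4}$$
*This function depends continuously on $(s,\Psi)$ in $H^{1/2}_+$, and the functions so obtained are dense in $H^{1/2}_+$. The flow preserves the numbers $s_r$ and multiplies $\Psi_r$ by $e^{i(-1)^rs_r^2t}$.*

We call these symbols *simple*. Those with given $s_r$ form a torus. We call a simple symbol *nonresonant* if the numbers $s_r^2$ are linearly independent over $\mathbb Q$. Nonresonant symbols are dense in $H^{1/2}_+$. By Kronecker's theorem, the orbit $\{Z(t)u:t>T\}$ of such a symbol is dense in its torus for every $T$.

### 2.3. Time averages

For a finite measure $\mu$ on $\mathbb R$ and $L>0$, set
$$\delta_\mu(L):=\sup_{\lambda}\mu([\lambda,\lambda+1/L]).$$
As $L\to\infty$, this quantity tends to the mass of the largest atom of $\mu$. For fixed $L$, it is upper semicontinuous in $\mu$. The next lemma is a classical quantitative form of Wiener's theorem.

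**Lemma 2.** *Let $P$ be selfadjoint and let $v$ be a vector with spectral measure $\mu$. Then, for every vector $y$ and every $a\in\mathbb R$,*
$$\frac1L\int_a^{a+L}|(e^{-itP}v|y)|^2\,dt\le C\,\delta_\mu(L)\,\|y\|^2,$$
*where $C$ is an absolute constant.*

*Proof.* We may assume $a=0$. Write $(e^{-itP}v|y)=\int e^{-it\lambda}f\,d\mu$ with $\|f\|_{L^2(\mu)}\le\|y\|$. Bounding the indicator of $[0,L]$ by $e^{1-t^2/L^2}$, we see that the left hand side is at most
$$C\iint e^{-L^2(\lambda-\lambda')^2/4}|f(\lambda)||f(\lambda')|\,d\mu(\lambda)\,d\mu(\lambda').$$
Schur's test completes the proof. $\square$

## 3. The Szegő dynamics

This section is devoted to the proof of Theorem 2. We write $u$ for the initial datum, and $c_n(t):=\widehat{Z(t)u}(n)$.

### 3.1. The complete cascade

Set
$$W_t:=e^{-itB}e^{itA},\qquad y_n(t):=(SW_t)^n1 .$$
Each $y_n(t)$ is a unit vector. Taking adjoints in (2.2), we get
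$$c_n(t)=(e^{-itA}u\,|\,y_n(t)).\tag{3.1}$$
By (2.1), $W_t$ is strongly differentiable, with
$$\dot W_t=i(\,\cdot\,|e^{-itA}u)\,e^{-itB}u .$$
Consequently $\dot y_{n+1}=SW_t\dot y_n+i\,\overline{c_n}\,Se^{-itB}u$, and by induction
$$\|\dot y_n(t)\|\le\|u\|\sum_{j<n}|c_j(t)| .\tag{3.2}$$
Thus $y_n$ moves only when the lower modes are excited.

Define
$$M_n(u,T):=\sup_{a\in\mathbb R}\frac1T\int_a^{a+T}m_n(t)\,dt .$$

**Proposition 1.** *For every $u\in L^2_+$, every $n\ge0$ and all $0<L\le T$,*
$$M_{n+1}(u,T)\le\big(1+4n\|u\|^4L^2\big)M_n(u,T)+C\,\delta_{\mu_u}(L).\tag{3.3}$$
*Consequently, if $\mu_u$ has no atom, if $u^{(j)}\to u$ in $L^2_+$ and if $T_j\to\infty$, then $M_n(u^{(j)},T_j)\to0$ for every $n$.*

*Proof.* Let $J=[a,a+L]$. By (3.1), (3.2) and the Cauchy–Schwarz inequality, for $t\in J$,
$$|c_n(t)|^2\le2|(e^{-itA}u|y_n(a))|^2+2n\|u\|^4L\int_Jm_n .$$
Integrating over $J$ and using Lemma 2, we obtain
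$$\int_J|c_n|^2\le CL\,\delta_{\mu_u}(L)+2n\|u\|^4L^2\int_Jm_n .$$
An interval of length $T$ is covered by at most $2T/L$ consecutive intervals of length $L$, and their union has length at most $2T$. This gives (3.3).

The last assertion follows by induction on $n$, starting from $M_0=0$. If it holds for $n$, then (3.3) and the upper semicontinuity of $\delta$ give
$$\limsup_jM_{n+1}(u^{(j)},T_j)\le C\,\delta_{\mu_u}(L)$$
for every $L$. It remains to let $L\to\infty$. $\square$

In particular the cascade is complete when $\mu_u$ has no atom. Let us prove the converse.

Assume that the cascade is complete and that $\lambda$ is an atom of $\mu_u$. Let $u_\lambda\neq0$ be the projection of $u$ on $E:=\ker(A-\lambda)$, and set
$$u^L:=\frac1L\int_0^Le^{i\tau(\lambda-A)}u\,d\tau .$$
Then $u^L\to u_\lambda$ as $L\to\infty$. By (3.1) and (3.2),
$$\left|\frac1L\int_0^Le^{i\lambda\tau}c_n(t+\tau)\,d\tau-(e^{-itA}u^L|y_n(t))\right|\le\|u\|^2\int_t^{t+L}\sum_{j<n}|c_j| .$$
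We average over $t\in[0,T]$, let $T\to\infty$, and then let $L\to\infty$. This yields
$$\forall n,\qquad\frac1T\int_0^T|(u_\lambda|y_n(t))|\,dt\longrightarrow0 .\tag{3.4}$$

Now let $F:=\ker(B-\lambda)$. If $f\in F$, then $(A-\lambda)f=(f|u)u$. Pairing with $u_\lambda$ gives $(f|u)=0$, so $F\subset E$. Moreover, if $f\in E$ and $(f|1)=0$, then $S^*f\in F$ by (2.3). In this case $S^*f\in E\cap F$, hence
$$(SW_t)^*f=e^{-itA}e^{itB}S^*f=S^*f\in E .$$
Let $d$ be the order of vanishing of $u_\lambda$ at $z=0$. Applying the last identity $d$ times, we find that $(u_\lambda|y_d(t))=\hat u_\lambda(d)\ne0$ for every $t$. This contradicts (3.4), and the first statement of Theorem 2 is proved.

For the second statement, assume that $\mu_u$ is absolutely continuous. The operator $W_t$ is the identity on $\langle u\rangle^\perp$. On $\langle u\rangle$ it has strong limits as $t\to\pm\infty$, by the Kato–Rosenblum theorem [RS] applied to the rank one perturbation (2.1). Therefore each $y_n(t)$ converges in norm. Since $e^{-itA}u\rightharpoonup0$, formula (3.1) gives $c_n(t)\to0$.

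### 3.2. Discrete spectrum of the low modes

We turn to the third statement. Fix the sequence $T_j$ and a free ultrafilter on the integers. For a bounded continuous function $h$, let $\mathbb M(h)$ be the limit of $T_j^{-1}\int_0^{T_j}h$ along this ultrafilter. This mean is invariant under translations.

Let $\mathfrak H$ be the Hilbert space obtained from the bounded continuous functions $\mathbb R\to L^2_+$, with the squared seminorm $\mathbb M(\|f\|^2)$, by quotient and completion. Let $\mathfrak h$ be the same space for scalar functions. The translations $\Theta_\tau f=f(\cdot+\tau)$ are unitary on both spaces. Bounded strongly continuous operator valued functions, such as $e^{itA}$, act on $\mathfrak H$.

We say that $f$ has *frequency* $\omega$ if $\Theta_\tau f=e^{i\omega\tau}f$ for every $\tau$. Let $\mathfrak D\subset\mathfrak H$ and $\mathfrak d\subset\mathfrak h$ be the closed linear spans of the elements with a frequency in $\Gamma$. Bounded operators independent of $t$ preserve $\mathfrak D$.

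**Lemma 3.** *Let $(P,Q,J,v)$ be one of the quadruples $(A,B,S^*,1)$ or $(-B,-A,I,u)$. For every $x\in\mathfrak D$, one can write $e^{-itP}x=a+a_0$ with*
$$a\in\mathfrak D,\qquad e^{itQ}Ja_0\in\mathfrak D,\qquad(a_0|v)=0\ \text{ in }\mathfrak h .$$

*Proof.* Let $\mathcal C$ be the cyclic subspace generated by $v$ under $P$. In both cases, the operator
$$R_\tau:=e^{i\tau Q}Je^{-i\tau P}-J$$
is compact and vanishes on $\mathcal C^\perp$. This is Lemma 1 in the first case, and follows from (2.1) in the second.

Let $(e_k)$ be a maximal orthonormal family of eigenvectors of $P$ in $\mathcal C$. The corresponding eigenvalues $\lambda_k$ belong to $\Gamma$. Define
$$a:=\sum_k(e^{-itP}x|e_k)\,e_k,\qquad a_0:=e^{-itP}x-a .$$
The series is orthogonal and converges in $\mathfrak H$. Since $a$ and $a_0$ depend linearly and continuously on $x$, we may assume that $x$ has a frequency $\omega\in\Gamma$. Then the $k$-th term of $a$ has frequency $\omega-\lambda_k$, so $a\in\mathfrak D$. Furthermore,
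$$\Theta_\tau a_0=e^{i\omega\tau}e^{-i\tau P}a_0 .\tag{3.5}$$

We claim that $(a_0|y)=0$ in $\mathfrak h$ for every $y\in\mathcal C$. This is clear for $y=e_k$. If $y$ has an atomless spectral measure $\mu$, then (3.5) and Lemma 2 give, for every $L$,
$$\|(a_0|y)\|_{\mathfrak h}^2=\frac1L\int_0^L\|(a_0|e^{i\tau P}y)\|_{\mathfrak h}^2\,d\tau\le C\,\delta_\mu(L)\,\|a_0\|_{\mathfrak H}^2 .$$
The right hand side tends to $0$ as $L\to\infty$, which proves the claim.

The operator $R_\tau$ is a norm limit of finite sums of operators $(\cdot|y)y'$ with $y\in\mathcal C$. Hence $R_\tau a_0=0$. Using (3.5) again, we get
$$\Theta_\tau(e^{itQ}Ja_0)=e^{i\omega\tau}e^{itQ}(J+R_\tau)a_0=e^{i\omega\tau}e^{itQ}Ja_0 .$$
So $e^{itQ}Ja_0$ has frequency $\omega$, and the lemma is proved. $\square$

The lemma provides the inclusions
$$e^{itB}S^*e^{-itA}\mathfrak D\subset\mathfrak D+e^{itB}\mathfrak D,\qquad e^{-itA}e^{itB}\mathfrak D\subset\mathfrak D+e^{-itA}\mathfrak D,\qquad(e^{-itA}\mathfrak D|1)\subset\mathfrak d .\tag{3.6}$$
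Set $\mathfrak E:=\mathfrak D+e^{-itA}\mathfrak D$. The operator $e^{-itA}e^{itB}S^*$ maps $\mathfrak D$ into $\mathfrak E$, by the second inclusion. By the first two inclusions, it maps $e^{-itA}\mathfrak D$ into
$$e^{-itA}\mathfrak D+e^{-itA}e^{itB}\mathfrak D\subset\mathfrak E .$$
It therefore preserves $\mathfrak E$. Since $e^{-itA}u\in\mathfrak E$ and $(\mathfrak E|1)\subset\mathfrak d$, formula (2.2) shows that $c_n\in\mathfrak d$.

Elements with different frequencies are orthogonal. So we can write $c_n=\sum_{\omega\in\Gamma}c_{n,\omega}$, where $c_{n,\omega}$ has frequency $\omega$, and
$$\gamma_n(\tau)=\sum_{\omega\in\Gamma}\|c_{n,\omega}\|_{\mathfrak h}^2\,e^{i\omega\tau}.$$
This is the third statement.

### 3.3. The case without singular continuous spectrum

For the last statement we use the same argument with other spaces. Let now $\mathfrak D$ and $\mathfrak d$ consist of the continuous functions on $[0,\infty)$ which are the sum of an almost periodic function with frequencies in $\Gamma$ and of a function tending to $0$ at $+\infty$. These spaces are closed under uniform limits.

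Lemma 3 remains true, with the last conclusion replaced by $(a_0|v)\to0$. Take for $a$ the orthogonal projection of $e^{-itP}x$ on the closed span of the $e_k$. The case where $x\to0$ is trivial. By linearity and uniform approximation, it remains to consider $x=e^{i\omega t}x_0$ with $x_0$ constant.

By assumption, $x_0=x_p+x_{ac}+x_\perp$, where $x_p$ is in the closed span of the $e_k$, the vector $x_{ac}$ is absolutely continuous for $P$, and $x_\perp\in\mathcal C^\perp$. The three components behave as follows.

- The function $e^{-itP}x_p$ is almost periodic with frequencies in $\Gamma$.
- We have $e^{itQ}Je^{-itP}x_\perp=Jx_\perp$ and $(e^{-itP}x_\perp|v)=0$.
- We have $(e^{-itP}x_{ac}|v)\to0$, and $e^{itQ}Je^{-itP}x_{ac}$ converges in norm.

The last convergence is the two-space form of the trace class theorem [Y, Chapter 6]: if $(Q-\zeta)^{-1}J-J(P-\zeta)^{-1}$ is of trace class for a nonreal $\zeta$, then $e^{itQ}Je^{-itP}$ has strong limits on the absolutely continuous subspace of $P$. Here this operator has rank at most one, by (2.1) and (2.3).

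Thus (3.6) holds, and we conclude as before that $c_n(t)=v_n(t)+o(1)$, with $v_n$ almost periodic with frequencies in $\Gamma$. By almost periodicity, $\sum_{n<N}|v_n(t)|^2\le\|u\|^2$ for all $t$ and all $N$. The function $v(t):=\sum_nv_n(t)z^n$ has the required properties. The proof of Theorem 2 is complete.

## 4. The inverse spectral theorem

In this section we associate a function to a measure and two phases. We study the continuity of this construction, and we give conditions under which the function has the prescribed spectral measure.

### 4.1. The model

Let $\mu\in\mathcal M$. On $L^2(\mu)$, let $\mathbf A$ be the multiplication by $\lambda$, let $\mathbf 1$ be the constant function, and set $\mathbf B:=\mathbf A-(\cdot|\mathbf 1)\mathbf 1$. Since $\|\lambda^{-1/2}\|\le1$, we have $\mathbf B\ge0$.

Write $C_c$ for the space of continuous functions with compact support in $(0,\infty)$. The operator $\mathbf C:=\mathbf B^{1/2}\mathbf A^{-1/2}$, first defined on $C_c$, extends to a contraction satisfying
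$$\|\mathbf Cx\|^2=\|x\|^2-|(x|\lambda^{-1/2})|^2 .\tag{4.1}$$
By a *phase* we mean a continuous function from $[0,\infty)$ to $\mathbb S^1$. Given two phases $\psi$ and $\tilde\psi$, define
$$\mathbf T:=\tilde\psi(\mathbf B)\,\mathbf C\,\psi(\mathbf A),\qquad u(\mu,\psi,\tilde\psi)(z):=\sum_{n\ge0}\big(\mathbf T^n\mathbf 1\,\big|\,\bar\psi\lambda^{-1/2}\big)z^n .$$
By (4.1),
$$\|u(\mu,\psi,\tilde\psi)\|^2=\mu(\mathbb R_+)-\lim_{n\to\infty}\|\mathbf T^n\mathbf 1\|^2 .\tag{4.2}$$

Let $\mathcal M_0$ be the set of finitely supported nonzero measures in $\mathcal M$ with $\int d\mu/\lambda<1$. It is dense in $\mathcal M$. If $\mu\in\mathcal M_0$ has atoms $s_1^2>s_3^2>\dots>s_{2q-1}^2$, then the eigenvalues $s_2^2,\dots,s_{2q}^2$ of $\mathbf B$ are determined by
$$1-\int\frac{d\mu(\lambda)}{\lambda-\zeta}=\prod_{j=1}^q\frac{s_{2j}^2-\zeta}{s_{2j-1}^2-\zeta},\tag{4.3}$$
and they satisfy $s_1>s_2>\dots>s_{2q}>0$. Conversely, (4.3) determines $\mu$ from the numbers $s_r$.

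**Lemma 4.** *If $\mu\in\mathcal M_0$, then $u(\mu,\psi,\tilde\psi)$ is the simple symbol with data $s_r$, $\Psi_{2j-1}=\psi(s_{2j-1}^2)$ and $\Psi_{2j}=\tilde\psi(s_{2j}^2)$. Its spectral measure is $\mu$.*

*Proof.* Let $u$ be this simple symbol. By (2.1), $\mu_u$ satisfies (4.3), so $\mu_u=\mu$. The vector $u$ is cyclic in the range of $H_u$. We identify this range with $L^2(\mu)$, and $u$ with $\mathbf 1$. If $\mathbf J$ is the complex conjugation on $L^2(\mu)$, then (2.4) reads
$$H_u=\bar\psi(\mathbf A)\mathbf A^{1/2}\mathbf J,\qquad K_u=\tilde\psi(\mathbf B)\mathbf B^{1/2}\mathbf J .\tag{4.4}$$
On this range, $S^*=K_uH_u^{-1}=\mathbf T$. The projection of $1$ on it is $H_u^{-1}(u)=\bar\psi\lambda^{-1/2}$. It remains to write $\hat u(n)=(S^{*n}u|1)$. $\square$

### 4.2. Continuity

**Proposition 2.** *Fix two phases. If $\mu_j\to\mu$ in $\mathcal M$, then $u(\mu_j,\psi,\tilde\psi)\rightharpoonup u(\mu,\psi,\tilde\psi)$ in $L^2_+$.*

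*Proof.* Say that $x_j\in L^2(\mu_j)$ converges to $x\in L^2(\mu)$ if, for every $\varepsilon>0$, there exists $f\in C_c$ such that
$$\|x-f\|_{L^2(\mu)}\le\varepsilon,\qquad\limsup_j\|x_j-f\|_{L^2(\mu_j)}\le\varepsilon .$$
A bounded continuous function converges to itself, and inner products of convergent sequences converge. A uniformly bounded sequence of operators preserves convergence as soon as it does so on the elements of $C_c$.

Multiplication by a bounded continuous function preserves convergence. So do the resolvents of $\mathbf B_j$, by the formula
$$(\mathbf B+\tau)^{-1}=(\mathbf A+\tau)^{-1}+\frac{(\cdot|r_\tau)\,r_\tau}{1-(r_\tau|\mathbf 1)},\qquad r_\tau:=\frac1{\lambda+\tau},\quad\tau>0 .\tag{4.5}$$
By the Stone–Weierstrass theorem, the same holds for $\varphi(\mathbf B_j)$ whenever $\varphi$ is continuous on $[0,\infty)$ and tends to $0$ at infinity.

If $f\in C_c$, then $(\mathbf B_j+1)f=(\lambda+1)f-(f|\mathbf 1)\mathbf 1$ converges. Hence $\varphi(\mathbf B_j)f$ converges whenever $\varphi$ is continuous and $\varphi(\lambda)=o(\lambda)$ at infinity. This applies to $\tilde\psi$ and to the square root. Therefore $\mathbf T_j$ preserves convergence, and $\mathbf T_j^n\mathbf 1$ converges to $\mathbf T^n\mathbf 1$.

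Finally, $\bar\psi\lambda^{-1/2}$ has norm at most $1$ in every $L^2(\mu_j)$, and its inner products with elements of $C_c$ converge. So every Fourier coefficient converges, and the sequence is bounded in $L^2_+$ by (4.2). $\square$

### 4.3. Existence of symbols with a given measure

**Proposition 3.** *The function $u=u(\mu,\psi,\tilde\psi)$ satisfies $\mu_u=\mu$ in each of the following cases.*

1. *The measure $\mu\in\mathcal M$ is arbitrary, and $\psi=\tilde\psi=1$.*
2. *The measure $\mu\in\mathcal M$ is supported in a finite union of compact intervals of $(0,\infty)$, on each of which $\psi$ and $\tilde\psi$ are constant.*

*Proof.* It is enough to show that $\mathbf T^n\mathbf 1\to0$. Indeed, take $\mu_j\in\mathcal M_0$ tending to $\mu$. The symbols $u(\mu_j,\psi,\tilde\psi)$ converge weakly to $u$ by Proposition 2, and their norms then converge to $\|u\|$ by (4.2). So the convergence is strong, and $\mu_u=\lim\mu_j=\mu$ by Lemma 4.

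We shall use the operator
$$\mathbf E:=\mathbf A^{1/2}-\mathbf B^{1/2}=\frac1\pi\int_0^\infty\big[(\mathbf B+\tau)^{-1}-(\mathbf A+\tau)^{-1}\big]\sqrt\tau\,d\tau .$$
The integral converges in norm. By (4.5), $\mathbf E$ is compact and nonnegative. It is injective, because the functions $r_\tau$ span a dense subspace of $L^2(\mu)$.

*First case.* Here $\mathbf T=\mathbf C$, and $(I-\mathbf T)\mathbf A^{1/2}f=\mathbf Ef$ for $f\in C_c$. Hence $(I-\mathbf T)C_c$ is dense. Since $\mathbf T$ is a contraction, it suffices to prove that $g_n:=\mathbf T^n(I-\mathbf T)x$ tends to $0$ for every $x\in C_c$.

Since $0\le\mathbf B^{1/2}\le\mathbf A^{1/2}$, the form $\mathbf A^{-1/4}\mathbf B^{1/2}\mathbf A^{-1/4}$ on $C_c$ defines an operator $\mathbf G$ with $0\le\mathbf G\le I$. We have $\mathbf A^{-1/4}\mathbf Tf=\mathbf G\mathbf A^{-1/4}f$ for $f\in C_c$, hence for every $f$ in the domain of $\mathbf A^{-1/4}$. Therefore
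$$\|\mathbf A^{-1/4}g_n\|=\|\mathbf G^n(I-\mathbf G)\mathbf A^{-1/4}x\|=O(1/n).$$

On the other hand, for $f\in C_c$,
$$\mathbf A^{1/2}\mathbf Tf=\mathbf A^{1/2}f-(f|\lambda^{-1/2})\mathbf 1+\mathbf E\mathbf Tf .$$
This identity extends to the domain of $\mathbf A^{1/2}$. It gives $\|\mathbf A^{1/2}\mathbf Tf\|\le\|\mathbf A^{1/2}f\|+C\|f\|$, so that $\|\mathbf A^{1/2}g_n\|=O(n)$. By Hölder's inequality,
$$\|g_n\|\le\|\mathbf A^{-1/4}g_n\|^{2/3}\|\mathbf A^{1/2}g_n\|^{1/3}=O(n^{-1/3}).$$

*Second case.* Now $\mathbf A$ is bounded and invertible. The operator $\mathbf C-I=-\mathbf E\mathbf A^{-1/2}$ is compact. So is $\tilde\psi(\mathbf B)-\tilde\psi(\mathbf A)$, by polynomial approximation. Thus $\mathbf T$ is a compact perturbation of the unitary operator $\tilde\psi(\mathbf A)\psi(\mathbf A)$, which has finite spectrum. It follows that the spectrum of $\mathbf T$ is countable.

We use the theorem of Arendt–Batty [AB] and Lyubich–Vũ [LV]. It states that the powers of a contraction tend strongly to $0$ if its spectrum meets the unit circle in a countable set and its adjoint has no eigenvalue of modulus one.

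Let $|\omega|=1$, and let $\mathcal N:=\ker(\mathbf T^*-\bar\omega)$. Since $\mathbf T$ is a contraction, $\mathcal N=\ker(\mathbf T-\omega)$. Denote by $\mathbf H$ and $\mathbf K$ the two antilinear operators on the right hand sides of (4.4). Then
$$\mathbf T=\mathbf K\mathbf H^{-1},\qquad\mathbf T^*=\mathbf H^{-1}\mathbf K,$$
so $\mathbf T\mathbf H=\mathbf H\mathbf T^*$. Hence $\mathcal N$ is invariant under $\mathbf H$, and therefore under $\mathbf A=\mathbf H^2$. By (4.1), $\mathcal N$ is orthogonal to $\bar\psi\lambda^{-1/2}$, which is cyclic for $\mathbf A$. So $\mathcal N=\{0\}$, and the proof is complete. $\square$

## 5. Collapsing singular values and generic cascade

In this section we prove Theorem 1. The idea is to view each singular value of a simple symbol as the limit of a cluster of singular values, which share its spectral weight.

Let $u$ be a simple symbol. By Lemma 4, $u=u(\mu,\psi,\tilde\psi)$ with $\mu=\mu_u\in\mathcal M_0$. The phases are prescribed at finitely many points only, so we can choose them to be constant near each atom of $\mu$.

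**Lemma 5.** *For every $\varepsilon>0$, the set $\mathcal O_\varepsilon$ of those $v\in X$ for which every atom of $\mu_v$ has mass less than $\varepsilon$ is open and dense in $X$.*

*Proof.* The mass of the largest atom is upper semicontinuous on $\mathcal M$, so $\mathcal O_\varepsilon$ is open. Simple symbols are dense in $X$, so it is enough to approximate the symbol $u$ above.

Choose an integer $M>\|u\|^2/\varepsilon$. For small $\eta>0$, define
$$\mu_\eta:=\frac1M\sum_{k=1}^M\mu(\,\cdot-k\eta)\in\mathcal M_0,\qquad u_\eta:=u(\mu_\eta,\psi,\tilde\psi).$$
By Lemma 4, the spectral measure of $u_\eta$ is $\mu_\eta$, so $u_\eta\in\mathcal O_\varepsilon$. By Proposition 2, $u_\eta\rightharpoonup u$ in $L^2_+$ as $\eta\to0$. Furthermore,
$$\sum_{n\ge0}(n+1)|\hat u_\eta(n)|^2=\operatorname{Tr}H_{u_\eta}^2=M\operatorname{Tr}H_u^2+O(\eta).$$
Thus $u_\eta$ converges to $u$ weakly in $H^{1/2}_+$, hence strongly in $X$. $\square$

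The factor $M$ in the last identity is the reason why the argument stops exactly at $H^{1/2}_+$.

*Proof of Theorem 1.* By Lemma 5 and Baire's theorem,
$$\mathcal G:=\bigcap_{j\ge1}\mathcal O_{1/j}$$
is a dense $G_\delta$ subset of $X$. Its elements have an atomless spectral measure, so the corresponding solutions have a complete cascade by Theorem 2.

For every $j$, the set of $u_0\in X$ such that $\|Z(t)u_0-u_0\|_{L^2}<1/j$ for some $t>j$ is open, by Theorem A. It contains the nonresonant symbols, so it is dense. Intersecting $\mathcal G$ with all these sets proves the first statement.

By the last assertion of Proposition 1, every point of $\mathcal G$ has a neighborhood in $L^2_+$ on which $M_N(\cdot,T)\le\varepsilon$ for some $T$. The trace on $X$ of the union of these neighborhoods is open and contains $\mathcal G$. This proves the second statement.

For the third statement, start again from a simple symbol $u=u(\mu,\psi,\tilde\psi)$. Let now $\mu_\eta\in\mathcal M$ be the convolution of $\mu$ with the uniform probability measure on $[0,\eta]$. For small $\eta$, the second case of Proposition 3 applies. Hence $u_\eta:=u(\mu_\eta,\psi,\tilde\psi)$ has the absolutely continuous spectral measure $\mu_\eta$, and $Z(t)u_\eta\rightharpoonup0$ as $t\to\pm\infty$ by Theorem 2. As $\eta\to0$, we have $u_\eta\rightharpoonup u$ by Proposition 2, and $\|u_\eta\|=\|u\|$. So $u_\eta\to u$ in $L^2_+$.

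Finally, if $u_0=\sum_nz^n/(n+1)$, then $H_{u_0}^2$ is the square of the Hilbert matrix $((j+k+1)^{-1})_{j,k\ge0}$. This matrix has purely absolutely continuous spectrum $[0,\pi]$, by Rosenblum's theorem [Ro]. So Theorem 2 applies to $u_0$. $\square$

## 6. Geometry of the level sets

This last section contains the proof of Theorem 3.

### 6.1. The conservation laws

The map $u\mapsto\mu_u$ is continuous and takes its values in $\mathcal M$, by Section 2. Set
$$w(\mu):=u(\mu,1,1).$$
By Proposition 3, $\mu_{w(\mu)}=\mu$, and in particular $\|w(\mu)\|^2=\mu(\mathbb R_+)$. Together with Proposition 2, this shows that $w$ is continuous from $\mathcal M$ to $L^2_+$. The first statement follows.

Let $F$ be continuous on $L^2_+$ and invariant under the flow. If $u$ is nonresonant, its orbit is dense in its torus, and this torus contains $w(\mu_u)$ by Lemma 4. Hence
$$F(u)=F(w(\mu_u)).$$
Both sides are continuous, so this identity holds on $L^2_+$. This is the second statement.

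### 6.2. Dense orbits

The distance
$$d(u,v):=\sum_{n\ge0}2^{-n}|\hat u(n)-\hat v(n)|$$
defines the weak topology on bounded subsets of $L^2_+$. Let $g$ be a polynomial with coefficients in $\mathbb Q+i\mathbb Q$, let $r>0$ be rational, and let $k\ge1$ be an integer. We introduce two subsets of $L^2_+$.

- The set $\mathcal F$ consists of those $u$ for which there is a sequence $(v_j)$ with $\mu_{v_j}\to\mu_u$ and $\limsup_jd(v_j,g)\le r$. It is closed, by a diagonal argument.
- The set $\mathcal U$ consists of those $u$ such that $d(Z(t)u,g)<2r$ for some $t>k$. It is open.

**Lemma 6.** *Every simple symbol in $\mathcal F$ belongs to the closure of $\mathcal U$.*

*Proof.* Let $u=u(\mu_u,\psi,\tilde\psi)\in\mathcal F$ be simple, and let $(v_j)$ be a sequence as in the definition of $\mathcal F$. By density, we may assume that each $v_j$ is nonresonant. Set
$$u^{(j)}:=u(\mu_{v_j},\psi,\tilde\psi).$$
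By Proposition 2, $u^{(j)}\rightharpoonup u$. Since $\|u^{(j)}\|=\|v_j\|\to\|u\|$, the convergence is strong.

By Lemma 4, $u^{(j)}$ and $v_j$ lie on the same nonresonant torus. So the orbit of $u^{(j)}$ comes arbitrarily close to $v_j$ at times larger than $k$. Hence $u^{(j)}\in\mathcal U$ for large $j$. $\square$

A nonempty open set either meets the complement of $\mathcal F$, or contains a simple symbol which belongs to $\mathcal F$. By Lemma 6, the open set $\mathcal U\cup(L^2_+\setminus\mathcal F)$ is therefore dense. Let $\mathcal G'$ be the intersection of these sets over all choices of $g$, $r$ and $k$. It is a dense $G_\delta$ subset of $L^2_+$.

Let $u_0\in\mathcal G'$, and let $v$ satisfy $\mu_v=\mu_{u_0}$. Given $r$ and $k$, choose $g$ with $d(v,g)\le r$. Then $u_0\in\mathcal F$, so $u_0\in\mathcal U$. Thus $d(Z(t)u_0,v)<3r$ for some $t>k$.

It follows that $Z(t_j)u_0\rightharpoonup v$ along a sequence $t_j\to+\infty$. Since $\|Z(t_j)u_0\|=\|v\|$, the convergence is strong. Conversely, the level set is closed and contains the orbit. This completes the proof of Theorem 3. $\square$
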